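\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}

\title[Complex sine-Gordon]{A short proof of symmetry breaking for the complex sine-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Gui, Liu, Yang and Yang found an explicit family of nonradial degree-2 vortex solutions of the complex sine-Gordon II (CSG2) equation. We give a short proof of their theorem which can be checked entirely by hand. The numerator of $2-|\psi|^2$ splits into two factors, and in terms of these factors the equation follows from three small bilinear identities. As a supplement, we solve the same identities in every degree $n\ge2$, with $n$ free complex parameters.
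\end{abstract}

\maketitle

\section{Introduction}

The complex sine-Gordon II (CSG2) equation is an integrable model due to Getmanov \cite{G81}. For a function $\psi:\mathbb{R}^2\to\mathbb{C}$ it reads
\begin{equation}\label{csg2}
E(\psi):=\Delta\psi+\frac{(\nabla\psi)^2\bar\psi}{2-|\psi|^2}+\frac12\psi\left(1-|\psi|^2\right)\left(2-|\psi|^2\right)=0,
\end{equation}
where $(\nabla\psi)^2=\psi_x^2+\psi_y^2$. Throughout, $z=x+iy=re^{i\theta}$ and $s=r^2$.

Like the Ginzburg-Landau (GL) equation, Eq.~\eqref{csg2} has a radial vortex $\Psi_n=\Phi_n(r)e^{in\theta}$ of each degree $n$. These were computed by Barashenkov-Pelinovsky \cite{BP98} and Olver-Barashenkov \cite{OB05} from rational solutions of the Painlev\'e-V equation; see also \cite{CDM26}. The first two are
$$
\Psi_1=\frac{z}{\sqrt{s+4}},\qquad \Psi_2=\frac{(s+24)z^2}{\sqrt{P_0}},\qquad P_0=s^4+64s^3+1152s^2+9216s+36864.
$$
One may ask whether a radial vortex can be deformed into nonradial ones. For the first complex sine-Gordon equation this was done by Barashenkov-Shchesnovich-Adams \cite{BSA02}. For the GL equation, the radial vortices of degrees 2 and 3 are nondegenerate \cite{DLMWY26}; see \cite{CLWY26} for further recent work on the symmetry question. For the CSG2 equation, Chen-Gui-Liu-Yang-Yang \cite{CGLYY26} discovered an explicit deformation of $\Psi_2$. Our purpose is to give a simpler proof of their result.

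For $\alpha\in\mathbb{R}$, put $R_\alpha=x^2-y^2-\alpha x+\alpha y$, $I_\alpha=2xy+\alpha x+\alpha y$, and
\begin{equation}\label{degree2}
\Psi_{2,\alpha}=\frac{\beta_{1,\alpha}R_\alpha+\beta_{2,\alpha}I_\alpha+i\left(\gamma_{1,\alpha}I_\alpha+\gamma_{2,\alpha}R_\alpha\right)}{\sqrt{P_\alpha}},
\end{equation}
where
\begin{gather*}
\beta_{1,\alpha}=s+24+2\alpha^2+\alpha(x+y),\qquad \gamma_{1,\alpha}=s+24+2\alpha^2-\alpha(x+y),\\
\beta_{2,\alpha}=\gamma_{2,\alpha}=\alpha(y-x),
\end{gather*}
and
\begin{equation}\label{PP}
P_\alpha=P_0-4\alpha(\alpha^2+12)(s+16)(x^3-3x^2y-3xy^2+y^3)+8\alpha^2(\alpha^2+12)^2(s+4).
\end{equation}
In \cite{CGLYY26} the same polynomial $P_\alpha$ is printed with the products multiplied out.

\begin{theorem}[{\cite[Theorem 1]{CGLYY26}}]\label{thm}
For every $\alpha\in\mathbb{R}$, the function $\Psi_{2,\alpha}$ is a smooth degree-2 vortex solution of the CSG2 equation, with $|\Psi_{2,\alpha}|<1$ and $\Psi_{2,\alpha}=e^{2i\theta}+O(r^{-2})$ as $r\to\infty$. One has $\Psi_{2,0}=\Psi_2$. For $\alpha\ne0$, the zeros of $\Psi_{2,\alpha}$ are the origin and the vertices of an equilateral triangle inscribed in the circle $r=\sqrt2|\alpha|$. In particular, $|\Psi_{2,\alpha}|$ is then not radial about any point.
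\end{theorem}

\begin{remark}[Comparison with the earlier proofs]
Let $W$ be the numerator in \eqref{degree2}. The only earlier proofs we know of are the two in \cite{CGLYY26}. One substitutes the squares of the real and imaginary parts of $\Psi_{2,\alpha}$ into the equation and expands in $\alpha$. The other uses a bilinear system for $P_\alpha$ and $W^2$, both of degree eight in $(x,y)$, and an auxiliary polynomial. In both cases the required expansions are long and are not printed.

Our starting point is the factorization
$$
2P_\alpha-|W|^2=AB,\qquad A=s+8,\qquad B=|z^3+\tau|^2+72(A^2+64),
$$
where $\tau$ is a constant depending on $\alpha$. We take $A,W,B$, of degrees $2,4,6$, as the unknowns. Then neither $P_\alpha$ nor $W^2$ is ever differentiated, and the whole verification takes a few lines. The substitution we use is a complex version of the one introduced by Hirota \cite{H72} for the real sine-Gordon equation. The complex form of $W$, and the fact that $P_\alpha-|W|^2$ is a sum of squares, were already observed in \cite[Remarks 2 and 3]{CGLYY26}; we derive both below.
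\end{remark}

The same method applies in higher degree. The next result is a supplement, and is not used in the proof of Theorem \ref{thm}.

\begin{theorem}[Families of arbitrary degree]\label{thm:n}
For each $n\ge2$, the CSG2 equation has an explicit family of pairwise distinct smooth solutions $\Psi_{n,c}$, indexed by $c=(c_1,c_3,\dots,c_{2n-1})\in\mathbb{C}^n$, such that $|\Psi_{n,c}|<1$ and
$$
\Psi_{n,c}=e^{in\theta}+O(r^{-1}),\qquad 1-|\Psi_{n,c}|^2=O(r^{-2})\qquad\text{as }r\to\infty.
$$
The solution $\Psi_{n,c}$ is a translate of a function of the form $\Phi(r)e^{in\theta}$ if and only if $c_3=\dots=c_{2n-1}=0$.
\end{theorem}

\begin{remark}
Such families were found in \cite{CGLYY26} for $n=2,3$ and predicted there for all $n$, together with their connection to two consecutive Adler-Moser polynomials. We do not claim that they exhaust the solutions of degree $n$.
\end{remark}

The paper is organized as follows. In Section \ref{section2} we reduce the CSG2 equation to a bilinear system. In Section \ref{section3} we check this system for the polynomials above and prove Theorem \ref{thm}. These two sections use only elementary calculus. In Section \ref{section4} we interpret $A,W,B$ as the entries of a Gram matrix and prove Theorem \ref{thm:n}.

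\section{A bilinear system for the CSG2 equation}\label{section2}

We use the Hirota derivatives
$$
D_zF\cdot G=F_zG-FG_z,\qquad D^2F\cdot G=4\left(F_{z\bar z}G-F_zG_{\bar z}-F_{\bar z}G_z+FG_{z\bar z}\right).
$$
On exponentials they act by
\begin{equation}\label{exp}
D_ze^a\cdot e^b=e^{a+b}(a-b)_z,\qquad D^2e^a\cdot e^b=e^{a+b}\left[\Delta(a+b)+(\nabla(a-b))^2\right].
\end{equation}

\begin{lemma}\label{bilinear}
Let $A,B>0$ and $W$ be smooth functions on $\mathbb{R}^2$, with $W$ complex-valued, such that
\begin{equation}\label{system}
\left\{
\begin{aligned}
D_z\left(B\cdot A-W\cdot\overline W\right)&=0,\\
D^2\,W\cdot A&=0,\\
D^2\left(B\cdot A-W\cdot\overline W\right)&=AB-|W|^2.
\end{aligned}
\right.
\end{equation}
Then
\begin{equation}\label{psi}
\psi=\frac{\sqrt2\,W}{\sqrt{AB+|W|^2}}
\end{equation}
is a smooth solution of the CSG2 equation.
\end{lemma}

\begin{proof}
The function $\psi$ is smooth and $|\psi|^2<2$, so $E(\psi)$ is continuous. It vanishes in the interior of $\{W=0\}$. Hence it suffices to work near a point where $W\neq0$. There we write
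$$
A=e^{h-\sigma},\qquad B=e^{h+\sigma},\qquad W=e^{h+\rho+i\vartheta},\qquad q=e^{2\rho},
$$
with $h,\sigma,\rho,\vartheta$ real. Then $|\psi|^2=2q/(1+q)$, and $\psi=e^\chi$ with $\nabla\chi=(1+q)^{-1}\nabla\rho+i\nabla\vartheta$. Therefore
\begin{equation}\label{E}
\begin{aligned}
\frac{E(\psi)}{\psi}&=\Delta\chi+(1+q)(\nabla\chi)^2+\frac{1-q}{(1+q)^2}\\
&=\frac{(1+q)\Delta\rho+(1-q)\left(1+|\nabla\rho|^2\right)}{(1+q)^2}-(1+q)|\nabla\vartheta|^2+i\left(\Delta\vartheta+2\nabla\rho\cdot\nabla\vartheta\right).
\end{aligned}
\end{equation}

By \eqref{exp}, the first equation of \eqref{system} says that $\sigma_z=iq\vartheta_z$, that is, $\nabla\sigma=q(\vartheta_y,-\vartheta_x)$. Thus $q\nabla\vartheta$ and $q^{-1}\nabla\sigma$ are divergence free, and we have
\begin{equation}\label{CR}
\Delta\vartheta+2\nabla\rho\cdot\nabla\vartheta=0,\qquad \Delta\sigma=2\nabla\rho\cdot\nabla\sigma,\qquad |\nabla\sigma|^2=q^2|\nabla\vartheta|^2.
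\end{equation}
In particular, the imaginary part of \eqref{E} vanishes.

Divide the second equation of \eqref{system} by $WA$ and take the real part. Divide the third by $AB$. By \eqref{exp}, this gives
\begin{align*}
\Delta(2h+\rho-\sigma)+|\nabla(\rho+\sigma)|^2-|\nabla\vartheta|^2&=0,\\
2\Delta h+4|\nabla\sigma|^2-q\left(2\Delta h+2\Delta\rho-4|\nabla\vartheta|^2\right)&=1-q.
\end{align*}
Using \eqref{CR} to remove $\sigma$, we get
\begin{align*}
2\Delta h+\Delta\rho+|\nabla\rho|^2&=(1-q^2)|\nabla\vartheta|^2,\\
(1-q)(1-2\Delta h)+2q\Delta\rho&=4q(1+q)|\nabla\vartheta|^2.
\end{align*}
Adding $1-q$ times the first line to the second removes $h$:
$$
(1+q)\Delta\rho+(1-q)\left(1+|\nabla\rho|^2\right)=(1+q)^3|\nabla\vartheta|^2.
$$
So the real part of \eqref{E} vanishes as well.
\end{proof}

\begin{remark}
The triple $(A,W,B)=(1,z,s+8)$ solves \eqref{system} and gives $\Psi_1$. If $A=B$ and $W$ is real, then $\psi=\sqrt2\sin(u/4)$ with $u=4\arctan(W/A)$, which is Hirota's substitution \cite{H72}.
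\end{remark}

\section{The family of degree-2 solutions}\label{section3}

For $\tau\in\mathbb{C}$, let
\begin{equation}\label{AWB}
T=z^3+\tau,\qquad A=s+8,\qquad W=T\bar z+24z^2,\qquad B=|T|^2+72(A^2+64).
\end{equation}

\begin{lemma}\label{check}
The polynomials \eqref{AWB} satisfy \eqref{system}. Moreover,
$$
AB-|W|^2=8K,\qquad\text{where } K=|T-3z^3|^2+144A^2>0.
$$
\end{lemma}

\begin{proof}
The derivatives we need are $A_z=\bar z$, $A_{z\bar z}=1$ and
\begin{gather*}
W_z=3z(s+16),\qquad W_{\bar z}=T,\qquad W_{z\bar z}=3z^2,\\
B_z=3z^2\overline T+144A\bar z,\qquad B_{z\bar z}=9s^2+144(A+s).
\end{gather*}
The first equation holds because $A^2-64=s(s+16)$ and
\begin{align*}
D_zB\cdot A&=3z^2A\overline T-\bar z|T|^2+72\bar z(A^2-64),\\
D_zW\cdot\overline W&=3z(s+16)(z\overline T+24\bar z^2)-(T\bar z+24z^2)\overline T\\
&=3z^2A\overline T-\bar z|T|^2+72\bar z\,s(s+16).
\end{align*}
The second holds because
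$$
\tfrac14D^2W\cdot A=3z^2(s+8)-3z^2(s+16)-T\bar z+W=0.
$$
For the third, put $M=|T|^2-6\re(z^3\overline T)$, so that $K=M+9s^3+144s^2+2304s+9216$. Then
\begin{align*}
\tfrac14D^2B\cdot A&=AB_{z\bar z}-2\re(zB_z)+B\\
&=M+9s^2A+1152A+72(A^2+64)=K+9216,\\
-\tfrac14D^2W\cdot\overline W&=|W_z|^2+|W_{\bar z}|^2-2\re(W_{z\bar z}\overline W)\\
&=M+9s(s+16)^2-144s^2=K-9216,\\
AB-|W|^2&=8M+72A(A^2+64)-576s^2=8K.
\end{align*}
Hence both sides of the third equation equal $8K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemmas \ref{bilinear} and \ref{check}, for every $\tau\in\mathbb{C}$ the function $\psi=W/\sqrt P$ is a smooth solution of the CSG2 equation with $|\psi|<1$, where
\begin{equation}\label{WP}
\begin{aligned}
W&=(s+24)z^2+\tau\bar z,\\
P&=|W|^2+4K=P_0+2(s+16)\re(\bar\tau z^3)+(s+4)|\tau|^2.
\end{aligned}
\end{equation}
Since $W=r^4e^{2i\theta}+O(r^2)$ and $P=r^8+O(r^6)$, we have $\psi=e^{2i\theta}+O(r^{-2})$. For $\tau=0$ we get $\Psi_2$.

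Now let $\xi=(1-i)\alpha$ and choose
$$
\tau=-\xi\left(|\xi|^2+24\right)=-2\alpha(\alpha^2+12)(1-i).
$$
As $\re((1+i)z^3)=x^3-3x^2y-3xy^2+y^3$, formula \eqref{WP} gives $P=P_\alpha$. Next, $Z:=R_\alpha+iI_\alpha$ equals $z^2-\xi\bar z$, and $\alpha(x+y)+i\alpha(y-x)=\xi z$. So the numerator of \eqref{degree2} is
$$
\left(s+24+|\xi|^2\right)Z+\xi z\overline Z=(s+24)z^2-\xi\left(|\xi|^2+24\right)\bar z=W.
$$
Thus $\psi=\Psi_{2,\alpha}$.

Finally, $W$ vanishes exactly when $z=0$ or $r(r^2+24)e^{3i\theta}=\xi(|\xi|^2+24)$. For $\alpha\ne0$, the latter means that $r=|\xi|=\sqrt2|\alpha|$ and $e^{3i\theta}=\xi/|\xi|$. This gives the four stated zeros. A function which is radial about some point cannot have exactly four zeros, so the proof is complete.
\end{proof}

\section{Vortex solutions of higher degree}\label{section4}

In this section we prove Theorem \ref{thm:n}, by showing that the Gram matrix of two consecutive Adler-Moser polynomials solves \eqref{system}.

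\subsection{The Adler-Moser polynomials}
Below, $k$ runs over the positive odd integers. Let $\mathcal F=\mathbb{C}[t_1,t_3,\dots]$ and $\partial_k=\partial/\partial t_k$. Give $\mathcal F$ the Hermitian inner product, linear in the first argument, for which the monomials are orthogonal and $\|\prod t_k^{a_k}\|^2=\prod a_k!\,(2k)^{-a_k}$. Then $\partial_k^*=2kt_k$. Define operators $\phi_j$ on $\mathcal F$ by
$$
\sum_{j\in\mathbb{Z}}\phi_j\lambda^j=\exp\Big(\sum_k\frac{\lambda^k}{k}\partial_k^*\Big)\exp\Big(-\sum_k\frac{\lambda^{-k}}{k}\partial_k\Big).
$$
These are the neutral fermions of \cite{DJKM82,J91}. They satisfy $\phi_11=2t_1$, $\phi_01=1$, $\phi_j1=0$ for $j<0$, and the standard relations
\begin{equation}\label{clifford}
\begin{gathered}
\phi_i\phi_j+\phi_j\phi_i=2(-1)^j\delta_{i+j,0},\qquad \phi_j^*=(-1)^j\phi_{-j},\\
[\partial_k,\phi_j]=2\phi_{j-k},\qquad [\partial_k^*,\phi_j]=2\phi_{j+k}.
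\end{gathered}
\end{equation}
Put $\Theta_0=1$ and $\Theta_m=\phi_m\cdots\phi_1 1$. This is the Schur $Q$-function of the partition $(m,\dots,1)$ in the power sums $kt_k$. It equals $2^m$ times the Schur function of that partition \cite[III.8]{M95}, and so is a multiple of the $m$-th Adler-Moser polynomial. We use the following classical properties; see \cite{AM78,C09}. If $t_k$ has weight $k$, then $\Theta_m$ is homogeneous of weight $d_m=m(m+1)/2$, and the coefficient of $t_1^{d_m}$ is positive. For $m\ge2$,
\begin{equation}\label{AM}
\begin{gathered}
\Theta_{m-2}\,\partial_1\Theta_m-\Theta_m\,\partial_1\Theta_{m-2}=\Theta_{m-1}^2,\\
\Theta_m=\pm4t_{2m-1}\Theta_{m-2}+\text{a polynomial in }t_1,\dots,t_{2m-3}.
\end{gathered}
\end{equation}

\subsection{The Gram matrix}
Fix $n\ge2$ and $c\in\mathbb{C}^n$. Let $\Gamma=\exp(\frac z4\partial_1+\sum_{k<2n}c_k\partial_k)$, which translates the variables $t_k$, and write $(u,u')=\langle\Gamma u,\Gamma u'\rangle$. For each $z$ this is an inner product on $\mathcal F$. With $f=\Theta_{n-1}$ and $g=\Theta_n$, set
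\begin{equation}\label{gram}
A=(f,f),\qquad W=(g,f),\qquad B=(g,g).
\end{equation}
These are polynomials in $z,\bar z$ with $A,B>0$, and we define $\Psi_{n,c}$ by \eqref{psi}.

\begin{lemma}\label{gramlemma}
The polynomials \eqref{gram} satisfy \eqref{system}.
\end{lemma}

\begin{proof}
Each equation will express the orthogonality of eigenvectors of a symmetric operator.

\noindent\textbf{Step 1. }Extend both inner products to $\mathcal F\otimes\mathcal F$, and consider there
$$
\mathcal D=\partial_1\otimes1-1\otimes\partial_1,\qquad \phi_j^\pm=\phi_j\otimes1\pm1\otimes\phi_j,\qquad S=\sum_{j\in\mathbb{Z}}(-1)^j\phi_j\otimes\phi_{-j}.
$$
The last sum is finite on each vector; it is the operator of the BKP bilinear identity \cite{DJKM82}. By \eqref{clifford}, $S^*=S$, and $S$ commutes with $\partial_k\otimes1+1\otimes\partial_k$ because $k$ is odd. So $S$ commutes with $\Gamma\otimes\Gamma$, and its eigenspaces $V_\kappa=\ker(S-\kappa)$ are mutually orthogonal for $(\cdot,\cdot)$. The operators $\mathcal D$ and $\mathcal D^*=2(t_1\otimes1-1\otimes t_1)$ also commute with $\Gamma\otimes\Gamma$, so they remain adjoint for $(\cdot,\cdot)$.

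Again by \eqref{clifford}, we have $[\mathcal D,\phi_j^\pm]=2\phi_{j-1}^\mp$, $[\mathcal D^*,\phi_j^\pm]=2\phi_{j+1}^\mp$ and $S\phi_j^\pm+\phi_j^\pm S=\pm2\phi_j^\pm$. The last relation gives
\begin{equation}\label{shift}
\phi_j^+V_\kappa\subset V_{2-\kappa},\qquad \phi_j^-V_\kappa\subset V_{-2-\kappa}.
\end{equation}
If $u=\phi_{j_1}\cdots\phi_{j_m}1$ with distinct positive indices, then $\phi_0u=(-1)^mu$, and for each $j>0$ one of $\phi_ju$, $\phi_{-j}u$ vanishes. Hence $u\otimes u\in V_1$.

\noindent\textbf{Step 2. }Let $\epsilon=(-1)^{n-1}$ and $p=\phi_n\Theta_{n-2}$. Since $\phi_j^2=0$ for $j\neq0$, the relations \eqref{clifford} give
$$
\partial_1f=2\phi_{n-1}\cdots\phi_21=\epsilon\phi_{-1}f,\qquad \partial_1^*f=2p,\qquad \phi_{n-1}f=\phi_np=0,\qquad \phi_{n-1}p=-g.
$$
Put $v=f\otimes f\in V_1$ and $v_\pm=\phi_n^\pm v=g\otimes f\pm f\otimes g$. Then $\mathcal Dv=\epsilon\phi_{-1}^-v$ and $\mathcal Dv_\pm=\epsilon\phi_n^\pm\phi_{-1}^-v$. By \eqref{shift},
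\begin{equation}\label{eigen1}
v_+,\ \mathcal Dv_-\in V_1,\qquad v_-,\ \mathcal Dv\in V_{-3},\qquad \mathcal Dv_+\in V_5.
\end{equation}
Furthermore,
$$
\epsilon\,\mathcal D^*\mathcal Dv_-=2\phi_{n+1}^+\phi_{-1}^-v+2\phi_n^-\phi_0^+v+\phi_n^-\phi_{-1}^-\mathcal D^*v.
$$
The first term on the right lies in $V_5$, and the second equals $4\epsilon v_-$. The third lies in $V_5$ too, because $\phi_n^-\phi_{-1}^-=-\phi_{-1}^+\phi_n^+$ and
$$
\phi_n^+\mathcal D^*v=2(p\otimes g-g\otimes p)=2\phi_{n-1}^-(p\otimes p)\in V_{-3}.
$$
Thus
\begin{equation}\label{eigen2}
\mathcal D^*\mathcal Dv_--4v_-\in V_5.
\end{equation}

\noindent\textbf{Step 3. }Let $w=g\otimes f=\frac12(v_++v_-)$. For $u,u'\in\mathcal F$ we have $4\partial_z(u,u')=(\partial_1u,u')$ and $4\partial_{\bar z}(u,u')=(u,\partial_1u')$. Therefore
\begin{align*}
4D_z\left(B\cdot A-W\cdot\overline W\right)&=(\mathcal Dw,v_-),\\
4D^2\,W\cdot A&=(\mathcal Dw,\mathcal Dv),\\
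4(D^2-1)\left(B\cdot A-W\cdot\overline W\right)&=(w,\mathcal D^*\mathcal Dv_--4v_-).
\end{align*}
All three right-hand sides vanish by \eqref{eigen1} and \eqref{eigen2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n}]
By Lemmas \ref{bilinear} and \ref{gramlemma}, $\Psi_{n,c}$ is a smooth solution. As $f$ and $g$ are linearly independent, the Cauchy-Schwarz inequality gives
$$
1-|\Psi_{n,c}|^2=\frac{AB-|W|^2}{AB+|W|^2}>0.
$$
In the norm of $\mathcal F$ we have $\Gamma\Theta_m=\ell_mz^{d_m}(1+O(r^{-1}))$, with $\ell_m>0$ independent of $c$. Since $d_n-d_{n-1}=n$, and the Gram determinant of two vectors of the form $1+O(r^{-1})$ is $O(r^{-2})$, both asymptotic formulas follow.

We next recover $c$ from $\Psi_{n,c}$. Let $T_m(z)=\langle\Gamma\Theta_m,1\rangle=\Theta_m(c_1+z/4,c_3,\dots)$ for $m\le n$. As polynomials in $\bar z$, $W$ and $\overline W$ have leading coefficients $\ell_{n-1}T_n$ and $\ell_nT_{n-1}$. So the rational function $\Psi_{n,c}/\overline{\Psi_{n,c}}=W/\overline W$ determines $T_{n-1}/T_n$. By \eqref{AM},
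$$
\left(T_{m-2}/T_m\right)'=-\tfrac14\left(T_{m-1}/T_m\right)^2,
$$
and $T_{m-2}/T_m$ vanishes at infinity. Hence $T_{m-1}/T_m$ determines $T_{m-2}/T_{m-1}$. As $T_0=1$, all of $T_1,\dots,T_n$ are determined. Now $T_1$ gives $c_1$, and the second line of \eqref{AM} gives $c_3,\dots,c_{2n-1}$ in turn.

Finally, the substitution $t_k\mapsto e^{ik\omega}t_k$ is unitary for real $\omega$. By homogeneity, $\Psi_{n,c}(e^{i\omega}z)=e^{in\omega}\Psi_{n,c'}(z)$ with $c_k'=e^{-ik\omega}c_k$. By the previous paragraph, $\Psi_{n,c}$ has the form $\Phi(r)e^{in\theta}$ if and only if $c=0$. Translating $z$ amounts to changing $c_1$, which proves the last assertion.
\end{proof}

\begin{remark}[Degrees 2 and 3]
Multiplying $f$ and $g$ by positive constants does not change $\Psi_{n,c}$. Up to such constants, \eqref{gram} with $n=2$ and $c=(0,-\tau/192)$ is \eqref{AWB}. For $n=3$ and $c=(0,a/768,-b/46080)$, put $\zeta=z/\sqrt8$, $\mu=-8^{-3/2}a/4$, $\nu=-8^{-5/2}b$, $F(\zeta)=\zeta^3+\mu$ and $G(\zeta)=\zeta^6+5\mu\zeta^3+\nu\zeta-5\mu^2$. Then \eqref{gram} becomes
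\begin{align*}
A&=|F|^2+9|\zeta|^4+18|\zeta|^2+18,\\
W&=G\overline F+3\bar\zeta^2G'+90|\zeta|^2F+90(2\zeta^3-\mu),\\
B&=|G|^2+|G'|^2+450|\zeta F|^2+1350\left(|\mu|^2+2|\zeta|^6+6|\zeta|^4+12|\zeta|^2+12\right).
\end{align*}
When multiplied out, $8^{9/2}W$ and $8^9(AB+|W|^2)/2$ are the polynomials $W_{a,b}$ and $P_{a,b}$ of \cite[Theorem 4]{CGLYY26}.
\end{remark}

\end{document}
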